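\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dArea}{dArea}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Half collars and Weil-Petersson distance]
{Half collars and a uniform lower bound on Weil-Petersson distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

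\begin{abstract}
In this paper we give a short proof of Wu's theorem that, along Weil-Petersson geodesics, the square root of the injectivity radius at a point is Lipschitz with a constant independent of the genus. We show that every shortest geodesic loop has an embedded half collar of a universal width, and we integrate the Bochner identity over it. No thick-thin decomposition is needed, and the constant improves from $0.3884$ to $0.3238$. We also show that it cannot be lowered below $0.1994$.
\end{abstract}

\maketitle

\section{Introduction}
Let $S_g$ be a closed oriented surface of genus $g\geq 2$ and let $\sM_{-1}$ be the space of hyperbolic metrics on it, so that $\sT_g=\sM_{-1}/\Diff_0(S_g)$ is the Teichm\"uller space. A smooth path $c(t)$ in $\sM_{-1}$ is \emph{horizontal} if $\partial_t c=\re\Psi(t)$, where $\Psi(t)$ is a holomorphic quadratic differential for $c(t)$. Smooth paths in $\sT_g$ have horizontal lifts \cite{Tromba,RT18}, and along such a lift one can follow the injectivity radius $\inj_{c(t)}(p)$ at a fixed point $p\in S_g$. As in \cite[Section 5]{Wu20}, the Weil-Petersson speed of $c$ is the Petersson norm $\|\Psi(t)\|$; see Subsection \ref{sec-wp}. We write $\dist_{wp}$ for the resulting distance on $\sT_g$.

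Rupflin and Topping \cite{RT18} proved that $\sqrt{\inj_{c(t)}(p)}$ is Lipschitz in Weil-Petersson arc length, with a constant depending on $g$. The main theorem of Wu \cite[Theorem 1.1]{Wu20} states that the constant $0.3884$ works for all $g$. Our purpose is to give a simple proof of this theorem, in the following slightly stronger form.

\begin{theorem}\label{mt}
Let $g\geq2$ and $X,Y\in\sT_g$. For every horizontal lift $c:[0,1]\to\sM_{-1}$ of the Weil-Petersson geodesic from $X$ to $Y$ and every $p\in S_g$,
\[
\left|\sqrt{\inj_{c(0)}(p)}-\sqrt{\inj_{c(1)}(p)}\right|\leq K_0\dist_{wp}(X,Y),
\]
where $K_0=\frac18\sqrt{3\sqrt5}<0.3238$.
\end{theorem}

The quantity $|\sqrt{\inj_X(p)}-\sqrt{\inj_Y(p)}|$ of \cite{Wu20} is by definition the supremum of the left hand side over all lifts $c$, so Theorem \ref{mt} contains Wu's theorem.

\begin{rem}
(1) We keep two steps from earlier work: the first variation argument of \cite{RT18}, and the idea in \cite{Wu20} of applying the Cauchy-Schwarz inequality along a shortest loop and comparing the result with an area integral. In \cite{Wu20} thin and thick base points are treated separately. In each case the injectivity radius is estimated along the loop by means of collar theorems. The thin case then uses a pointwise bound of Bridgeman-Wu \cite{BW21}, and the thick case uses a pointwise bound of Teo \cite{Teo09} and a decomposition of a neighborhood of the loop into boxes.

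All of this is replaced here by one observation. Although a shortest loop may be very short, or have two long strands very close to each other, \emph{one side} of it always carries an embedded strip of a universal width (Proposition \ref{collar}). The only nonelementary input is the classical value of the Margulis constant. A one-variable integration across the strip then gives the estimate (Proposition \ref{trace}).

(2) In the thick case, the numerical constant in \cite[Section 5]{Wu20} is obtained by letting $r\to0$ in $\sqrt r\,C(r)$, where $C(r)$ is Teo's constant. Since $C(r)\sim 1/(\sqrt\pi\, r)$, one has to keep $r$ fixed at that step, which yields a uniform constant close to $1$. Theorem \ref{mt} shows that the stated value $0.3884$ is nevertheless valid.
\end{rem}

Let $\ell_{sys}(X)$ be the length of a shortest closed geodesic of $X$. As in \cite{Wu20}, one deduces a bound for this function.

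\begin{corollary}\label{cor-sys}
For all $g\geq 2$ and $X,Y\in\sT_g$,
\[
\left|\sqrt{\ell_{sys}(X)}-\sqrt{\ell_{sys}(Y)}\right|\leq 0.4579\dist_{wp}(X,Y).
\]
\end{corollary}
\begin{proof}
We have $\sqrt{\ell_{sys}}=\sqrt2\min_p\sqrt{\inj(p)}$. A minimum of $K_0$-Lipschitz functions is $K_0$-Lipschitz, and $\sqrt2K_0<0.4579$.
\end{proof}

Uniformity for the systole was first proved in \cite{Wu19}. Bridgeman and Bromberg \cite{BB20}, who combine Riera's formula with collars of closed geodesics, obtain a better constant than that of Corollary \ref{cor-sys}.

Our second result limits how far Theorem \ref{mt} can be improved. It is not used in the proof of Theorem \ref{mt}.

\begin{proposition}\label{low}
If Theorem \ref{mt} holds for all $g\geq2$ with a constant $K$ in place of $K_0$, then $K\geq\frac{1}{2\sqrt{2\pi}}>0.1994$.
\end{proposition}

\begin{rem}
Another common convention, used in \cite{BB20} and in Riera's formula as quoted in \cite[Section 6]{Wu20}, gives $\re\Psi$ the norm $\frac12\|\Psi\|$. It halves distances and doubles Lipschitz constants. In that convention the best uniform constant lies between $0.3989$ and $0.6476$, by Proposition \ref{low} and Theorem \ref{mt}, so the inequality with $0.3884$ is false there. Wu's theorem must therefore be read in the normalization used in its proof, which is the one adopted here.
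\end{rem}

\noindent\textbf{Plan of the paper.} Notation is fixed in Section \ref{sec-prel}. We construct the half collar in Section \ref{sec-collar}, derive a trace inequality from it in Section \ref{sec-trace}, and conclude the proof of Theorem \ref{mt} in Section \ref{sec-mt}. Section \ref{sec-low} contains the example behind Proposition \ref{low}.

\section{Preliminaries}\label{sec-prel}

\subsection{Shortest loops}
Let $X=\bH/\Gamma$ be a closed oriented hyperbolic surface, and write $d$ for the distance in $\bH$. Every $B\in\Gamma\setminus\{1\}$ is hyperbolic and has infinite cyclic centralizer. If $\ell$ is its translation length and $r$ is the distance from $z\in\bH$ to its axis, then
\begin{equation}\label{disp}
\sinh\tfrac12 d(z,B^kz)=\sinh\left(\tfrac12|k|\ell\right)\cosh r .
\end{equation}
The Margulis constant of hyperbolic surfaces is $2\arcsinh(1)$, whose hyperbolic cosine is $3$. We use this fact in the following form; see \cite[Theorem 8.3.1]{Beardon}, or \cite[Section 5.1]{He}, where it is credited to Yamada.

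\begin{theorem}[Margulis lemma]\label{margulis}
If $A,B\in\Gamma$ do not commute, then
\[
\max\{\cosh d(z,Az),\ \cosh d(z,Bz)\}\geq3\qquad\text{for all }z\in\bH.
\]
\end{theorem}

Fix $p\in X$ and a lift $\tilde p\in \bH$, and put $R=\inj_X(p)$. A shortest nontrivial loop $\sigma:[0,2R]\to X$ at $p$, parametrized by arc length, lifts to a geodesic segment $J=[\tilde p,A\tilde p]$, where $A$ minimizes $d(\tilde p,A\tilde p)$ over $\Gamma\setminus\{1\}$. By \eqref{disp}, $A$ is not a proper power, so its centralizer is $\langle A\rangle$. Minimality and Theorem \ref{margulis} now give
\begin{equation}\label{far}
\cosh d(\tilde p,B\tilde p)\geq\max\{\cosh 2R,\ 3\}\qquad\text{for all }B\in\Gamma\setminus\langle A\rangle.
\end{equation}

\subsection{The Weil-Petersson metric}\label{sec-wp}
Write the hyperbolic metric locally as $\rho|dz|^2$. For a holomorphic quadratic differential $\Psi=\psi\,dz^2$, set
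\[
|\Psi|=\frac{|\psi|}{\rho},\qquad \|\Psi\|^2=\int_X|\Psi|^2\dArea .
\]
Then $|\re\Psi(v,v)|\leq|\Psi|$ for every unit vector $v$. The horizontal vector $\re\Psi$ is identified with the harmonic Beltrami differential $\overline\psi/\rho$ and has Weil-Petersson norm $\|\Psi\|$.

\subsection{The Bochner identity}
Suppose $\Psi\neq0$, and consider the smooth function $f=|\Psi|^2$ on $X$. Curvature $-1$ means that $\Delta\ln\rho=2$, where $\Delta$ is the hyperbolic Laplacian. Hence $\Delta\ln f=-4$ away from the finitely many zeros of $\Psi$. This identity is standard; see for instance \cite{Wolf12} for its use in Weil-Petersson geometry. With $q=\Delta f+4f$ it reads $|\nabla f|^2=fq$. By continuity and the divergence theorem,
\begin{equation}\label{bochner}
q\geq0\ \text{ and }\ |\nabla f|=\sqrt{fq}\ \text{ on }X,\qquad \int_Xq\dArea=4\|\Psi\|^2 .
\end{equation}

\section{A half collar for shortest loops}\label{sec-collar}
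We keep the notation $\sigma$, $R$, $A$, $J$ of Section \ref{sec-prel}, and define $w>0$ by
\[
\cosh 2w=\tfrac32 .
\]

\begin{lemma}\label{sep}
If $B\in\Gamma\setminus\langle A\rangle$, then $d(J,BJ)\geq2w$.
\end{lemma}
\begin{proof}
Given a segment $I$ of length $2R$ and a point $z\in\bH$, there is an endpoint $a$ of $I$ with
\[
\cosh d(z,a)\leq\cosh R\,\cosh d(z,I).
\]
Indeed, the point of $I$ nearest to $z$ is either an endpoint, or the foot of the perpendicular from $z$. In the latter case it lies within $R$ of an endpoint, and the hyperbolic Pythagorean theorem applies.

Take $x\in J$ and $y\in BJ$. Applying this first to $J$ and $y$, and then to $BJ$ and the endpoint just found, we get endpoints $a=A^i\tilde p$ of $J$ and $b=BA^j\tilde p$ of $BJ$ such that
\[
M:=\cosh d(a,b)\leq\cosh^2R\,\cosh d(x,y).
\]
Since $A^{-i}BA^j\notin\langle A\rangle$, \eqref{far} gives $M\geq3$ and $M\geq\cosh 2R$. Thus
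\[
\cosh^2R=\tfrac12(1+\cosh2R)\leq\tfrac12\left(\tfrac M3+M\right)=\tfrac23M,
\]
and so $\cosh d(x,y)\geq\frac32$.
\end{proof}

\begin{proposition}\label{collar}
For one of the two unit normal fields $\vec n$ along $\sigma$, the map
\[
E(s,t)=\exp_{\sigma(s)}\left(t\,\vec n(s)\right)
\]
is injective on $(0,2R)\times(0,w)$.
\end{proposition}
\begin{proof}
Let $\lambda$ be the line through $\tilde p$ perpendicular to the axis of $A$, and let $F$ be the open region between $\lambda$ and $A\lambda$. The sets $A^kF$, $k\in\mathbb Z$, are pairwise disjoint, and the interior of $J$ lies in $F$.

The line containing $J$ bounds two half planes. If it is the axis, let $H$ be either one. Otherwise $J$, $\lambda$, $A\lambda$ and the axis bound a Saccheri quadrilateral, whose angles at the ends of $J$ are acute, and we let $H$ be the half plane not containing it. In both cases the rays $\lambda\cap H$ and $A\lambda\cap H$ make angles at least $\frac\pi2$ with $J$. A ray that leaves an interior point of $J$ perpendicularly into $H$ cannot meet either of them, since it would cut out a triangle with angle sum greater than $\pi$. So it stays in $F$.

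Let $\vec n$ point into $H$. Then $E$ lifts to Fermi coordinates along $J$, which map $(0,2R)\times(0,w)$ bijectively onto a set $U\subset F$. For $B\in\langle A\rangle\setminus\{1\}$ we have $U\cap BU\subset F\cap BF=\emptyset$. For $B\notin\langle A\rangle$, a point of $U\cap BU$ would be at distance less than $w$ from both $J$ and $BJ$, contradicting Lemma \ref{sep}. Hence $U$ embeds in $X$.
\end{proof}

\section{A trace inequality}\label{sec-trace}

\begin{proposition}\label{trace}
Let $\sigma$ be a shortest nontrivial loop at a point of a closed hyperbolic surface $X$. Every holomorphic quadratic differential $\Psi$ on $X$ satisfies
\[
\int_\sigma|\Psi|^2\,ds\leq\frac{3\sqrt5}{2}\,\|\Psi\|^2 .
\]
\end{proposition}
\begin{proof}
We may assume $\Psi\neq0$. Let $f$ and $q$ be as in \eqref{bochner}, and view them as functions of $(s,t)$ through $E$. The cutoff $\chi(t)=\tanh(2w-2t)$ satisfies
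\[
\chi(0)=\tfrac{\sqrt5}{3},\qquad \chi(w)=0,\qquad -\chi'=2-2\chi^2 .
\]
For $0\leq t\leq w$, the inequality $\chi\sqrt{fq}\leq2\chi^2f+\frac18q$ gives
\[
-\partial_t(\chi f)\leq(2-2\chi^2)f+\chi\sqrt{fq}\leq 2f+\tfrac18q .
\]
Integrate this over $(0,2R)\times(0,w)$. The right hand side is nonnegative, the area element in Fermi coordinates is $\cosh t\,ds\,dt\geq ds\,dt$, and $E$ is injective by Proposition \ref{collar}. Therefore, by \eqref{bochner},
\[
\frac{\sqrt5}{3}\int_\sigma f\,ds\leq\int_X\left(2f+\tfrac18q\right)\dArea=\frac52\|\Psi\|^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{mt}}\label{sec-mt}
It remains to run the first variation argument of \cite[Section 2]{RT18}.

\begin{proof}[Proof of Theorem \ref{mt}]
Write $\partial_tc=\re\Psi(t)$ and $R(t)=\inj_{c(t)}(p)$. By compactness there is $C>0$ such that the lengths of any curve in the metrics $c(t)$ and $c(t')$ differ by a factor at most $e^{C|t-t'|}$. So $\ln R$, and with it $\sqrt R$, is Lipschitz on $[0,1]$.

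Let $t_0\in(0,1)$ be a point where $R$ is differentiable, and let $\sigma$ be a shortest nontrivial loop at $p$ for $c(t_0)$. The function $\ell_{c(t)}(\sigma)-2R(t)$, where $\ell_{c(t)}$ denotes length, is nonnegative and vanishes at $t_0$. Its derivative at $t_0$ is therefore zero, that is,
\[
R'(t_0)=\frac14\int_\sigma\re\Psi(t_0)(\sigma',\sigma')\,ds .
\]
By the Cauchy-Schwarz inequality and Proposition \ref{trace}, at $t_0$ we have
\[
\left|(\sqrt R)'\right|\leq\frac1{8\sqrt R}\int_\sigma|\Psi|\,ds
\leq\frac{\sqrt{2R}}{8\sqrt R}\left(\frac{3\sqrt5}2\right)^{1/2}\|\Psi\|=K_0\|\Psi\| .
\]
This holds for almost every $t_0$, and $\int_0^1\|\Psi(t)\|\,dt=\dist_{wp}(X,Y)$. The theorem follows by integration.
\end{proof}

\section{Proof of Proposition \ref{low}}\label{sec-low}
The example is a long loop that travels to a closed geodesic, turns around it and comes back along nearly the same path. We compute on a cyclic cover, and then pass to closed surfaces by the usual Poincar\'e series.

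Fix a closed surface $\bH/\Gamma$ and $A\in\Gamma\setminus\{1\}$ of translation length $\ell$. Model $\bH$ on the strip $\{z=x+iy;\ 0<y<\pi\}$ with metric $|dz|/\sin y$, so that $A(z)=z+\ell$. For small $\eps>0$, let $\sigma$ be the unit speed geodesic from $i\eps$ to $\ell+i\eps$, let $L$ be its length, and set
\[
\Phi=\phi(z)\,dz^2,\qquad \phi(z)=\frac{(\pi/\ell)^2}{\sin^2\left(\pi(z+i\eps)/\ell\right)} .
\]
This differential is $A$-invariant. We write $\|\Phi\|$ for its norm on $\bH/\langle A\rangle$.

\begin{lemma}\label{model}
Put $\Lambda=\ln(1/\eps)$. As $\eps\to0$,
\[
L=2\Lambda+O(1),\quad \|\Phi\|^2=\frac\pi2\Lambda+O(1),\quad \int_\sigma\re\Phi(\sigma',\sigma')\,ds=2\Lambda+O(1),
\]
with implied constants depending only on $\ell$.
\end{lemma}
\begin{proof}
By \eqref{disp}, $\sinh(L/2)=\sinh(\ell/2)/\sin\eps$, which gives the first estimate. For $|x|\leq\ell/2$ we have $\phi=(z+i\eps)^{-2}+O(1)$. Since $\|\Phi\|^2$ is the integral of $|\phi|^2\sin^2y\,dx\,dy$ over this region,
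\[
\|\Phi\|^2=\int_0^\pi\!\!\int_{-\infty}^\infty\frac{y^2\,dx\,dy}{(x^2+(y+\eps)^2)^2}+O(1)
=\frac\pi2\int_0^\pi\frac{y^2\,dy}{(y+\eps)^3}+O(1),
\]
which gives the second.

For the third, note that $\sigma$ lies on the curve
\[
\cosh(x-\ell/2)\cos\eps=\cosh(\ell/2)\cos y,
\]
and that $\sigma$ and $\re\Phi$ are symmetric under $x\mapsto\ell-x$. The part of $\sigma$ with $\ell/4\leq x\leq3\ell/4$ stays in a compact subset of the strip, so it contributes $O(1)$. The part with $x\leq\ell/4$ is a graph $z(y)=x(y)+iy$ over an interval $[\eps,y_1]$, with $y_1$ bounded away from $0$. On it $x'(y)=O(y)$ and $x(\eps)=0$, so $x(y)=O(y^2)$. Hence
\[
\Phi(\sigma',\sigma')\,ds=\phi(z)\,\frac{z'(y)^2\sin y}{|z'(y)|}\,dy=\left(\frac{y}{(y+\eps)^2}+O(1)\right)dy .
\]
This part contributes $\Lambda+O(1)$, and so does its mirror image.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Fix $\eps$. Scott \cite{Scott} proved that every finitely generated subgroup of a surface group is an intersection of subgroups of finite index. So there are finite index subgroups $\Gamma_1\supset\Gamma_2\supset\cdots$ of $\Gamma$ with intersection $\langle A\rangle$. Only finitely many elements of $\Gamma$ move $i\eps$ by at most $L$. Together with \eqref{disp}, this shows that for large $n$ the segment $\sigma$ projects to a shortest loop at the image $p$ of $i\eps$ in the closed surface $X_n=\bH/\Gamma_n$.

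Since $\phi$ is bounded, $|\Phi|$ is integrable on $\bH/\langle A\rangle$. By the mean value inequality, $\sum_{B\in\langle A\rangle\backslash\Gamma}|B^*\Phi|$ converges locally uniformly. Its sum is continuous and $\Gamma$-invariant, hence bounded. It follows that
\[
\Psi_n=\sum_{B\in\langle A\rangle\backslash\Gamma_n}B^*\Phi
\]
is a holomorphic quadratic differential on $X_n$, that $|\Psi_n|$ is bounded independently of $n$, and that $\Psi_n\to\Phi$ locally uniformly on $\bH$. Unfolding and dominated convergence give
\[
\|\Psi_n\|^2=\int_{\bH/\langle A\rangle}\frac{\Phi\,\overline{\Psi_n}}{\rho^2}\dArea\longrightarrow\|\Phi\|^2 .
\]

Let $c(t)$ be the horizontal lift of a Weil-Petersson geodesic with $c(0)=X_n$ and $\partial_tc(0)=-\re\Psi_n$. As $2\inj_{c(t)}(p)\leq\ell_{c(t)}(\sigma)$, with equality at $t=0$, for small $t>0$ we get
\[
Kt\|\Psi_n\|\geq\sqrt{\tfrac12L}-\sqrt{\tfrac12\ell_{c(t)}(\sigma)}
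=\frac{t}{4\sqrt{2L}}\int_\sigma\re\Psi_n(\sigma',\sigma')\,ds+o(t).
\]
Divide by $t$ and let $t\to0$, then $n\to\infty$, and finally $\eps\to0$. By Lemma \ref{model},
\[
K\geq\lim_{\Lambda\to\infty}\frac{2\Lambda}{4\sqrt{4\Lambda}\,\sqrt{\pi\Lambda/2}}=\frac1{2\sqrt{2\pi}} .\qedhere
\]
\end{proof}

\begin{thebibliography}{Wol12}

\bibitem[BB22]{BB20}
M. Bridgeman and K. Bromberg, \emph{Strata separation for the Weil-Petersson completion and gradient estimates for length functions}, J. Topol. Anal. (2022), doi:10.1142/S1793525321500667; arXiv:2003.13105.

\bibitem[Bea83]{Beardon}
A. F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics, vol. 91, Springer-Verlag, New York, 1983.

\bibitem[BW21]{BW21}
M. Bridgeman and Y. Wu, \emph{Uniform bounds on harmonic Beltrami differentials and Weil-Petersson curvatures}, J. Reine Angew. Math. \textbf{770} (2021), 159--181.

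\bibitem[He17]{He}
Y. M. He, \emph{On the displacement of generators of free Fuchsian groups}, arXiv:1706.09069.

\bibitem[RT18]{RT18}
M. Rupflin and P. M. Topping, \emph{Horizontal curves of hyperbolic metrics}, Calc. Var. Partial Differential Equations \textbf{57} (2018), no. 4, Paper No. 106.

\bibitem[Sco78]{Scott}
P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) \textbf{17} (1978), 555--565; correction, ibid. \textbf{32} (1985), 217--220.

\bibitem[Teo09]{Teo09}
L.-P. Teo, \emph{The Weil-Petersson geometry of the moduli space of Riemann surfaces}, Proc. Amer. Math. Soc. \textbf{137} (2009), no. 2, 541--552.

\bibitem[Tro92]{Tromba}
A. J. Tromba, \emph{Teichm\"uller theory in Riemannian geometry}, Lectures in Mathematics ETH Z\"urich, Birkh\"auser, Basel, 1992.

\bibitem[Wol12]{Wolf12}
M. Wolf, \emph{The Weil-Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. \textbf{91} (2012), no. 1, 129--169.

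\bibitem[Wu19]{Wu19}
Y. Wu, \emph{Growth of the Weil-Petersson inradius of moduli space}, Ann. Inst. Fourier \textbf{69} (2019), no. 3, 1309--1346.

\bibitem[Wu20]{Wu20}
Y. Wu, \emph{A new uniform lower bound on Weil-Petersson distance}, arXiv:2005.09196.

\end{thebibliography}

\end{document}
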